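\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\MC}{{\mathcal M}{\mathcal C}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\coDef}{\operatorname{coDef}}
\newcommand{\dgart}{\operatorname{dgart}}

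\title[Deformations of DG modules]
{Deformations of DG modules: a short proof of the invariance and
comparison theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov, Lunts and Orlov showed that the homotopy deformations and
co-deformations of a DG module $E$ are determined by the DG algebra
$\End(E)$ up to quasi-isomorphism, and that under suitable hypotheses
they compute the derived ones. We deduce both theorems directly from
one lifting lemma for bimodules, without constructing obstruction
maps. In the second theorem we need bounds only on the cohomology of
$E$, and not on a resolution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic principle of deformation theory (see \cite{GoMi}) says that a
deformation problem is governed by a DG algebra of some kind, and that
this algebra matters only up to quasi-isomorphism. For a right DG
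module $E$ over a DG category $\cA$ the principle was worked out by
Efimov, Lunts and Orlov \cite{ELOI}. The governing algebra is
$\End(E)$, the bases of deformations are artinian DG algebras which
need not be commutative, and the ground field is arbitrary.

More precisely, they attach to $E$ the groupoid valued pseudo-functors
$$\Def^{\h}(E),\quad \coDef^{\h}(E),\quad \Def(E),\quad \coDef(E)$$
of homotopy and derived (co-)deformations. Their main result has two
halves. The {\it invariance theorem} \cite[Theorem 8.1, Corollary
8.2]{ELOI} says that a quasi-isomorphism of DG algebras induces an
equivalence of Maurer-Cartan pseudo-functors, so that
$\Def^{\h}(E)\simeq\coDef^{\h}(E)$ is an invariant of the
quasi-isomorphism class of $\End(E)$. The {\it comparison theorem}
\cite[Theorem 11.6]{ELOI} assumes that $\Ext^{-1}(E,E)=0$ and that $E$
is quasi-isomorphic to an h-projective or h-injective module $F$ which
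is bounded above (resp. below). It says that over negative artinian DG
algebras $\Def(E)\simeq\Def^{\h}(F)$ (resp.
$\coDef(E)\simeq\coDef^{\h}(F)$).

We give a short proof of both halves (Theorems \ref{invariance} and
\ref{comparison}). In each of them one has to show that a functor is
an equivalence. Full faithfulness is a linear question, and a finite
filtration settles it. Essential surjectivity amounts each time to
solving a system of the form
$$d\alpha+\alpha^2=0,\qquad dg+\beta g-g\alpha=0$$
for a given Maurer-Cartan element $\beta$. We solve for $\alpha$ and
$g$ simultaneously (Lemma \ref{lifting}). The argument never inverts
$g$, so $g$ may lie in a {\it bimodule}. Hence the same lemma produces
the gauge transformation needed for the first theorem and the
quasi-isomorphism with a resolution needed for the second. The
comparison theorem also comes out stronger: it suffices that each
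complex $E(A)$, $A\in\cA$, have cohomology bounded above (resp.
below).

Part 1 contains the notation and two lemmas, and Part 2 the
definitions and the theorems. Apart from elementary homological
algebra we use only Keller's theorem on the existence of resolutions.
No result of \cite{ELOI} is assumed.

Let us compare this with earlier proofs. In \cite{ELOI}, following
\cite{GoMi}, one constructs obstruction maps $o_0,o_1,o_2$ and then
proves surjectivity, fullness and faithfulness by induction on the
base. The comparison theorem is deduced from the invariance theorem by
means of Keller's triangular DG algebras, first for one kind of
resolution and then for the other \cite[8.3--8.6, 11.2, 11.4]{ELOI}.
The sequel \cite{ELOII} extends the obstruction theory and the
invariance theorem to $A_\infty$-algebras. For DG Lie algebras
Yekutieli \cite{Ye} avoids $o_0$ by identifying automorphisms with
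$H^0$ of a twisted complex, but keeps $o_1$ and $o_2$. Milham and
Rogers \cite{MiRo} prove a simplicial invariance theorem for complete
$A_\infty$-algebras after developing a homotopy theory of such
algebras. The proof below needs no obstruction maps, auxiliary DG
algebras or homotopical algebra. Its nonlinear part is the single
induction in Lemma \ref{lifting}. The comparison theorem does not pass
through the invariance theorem, and the h-projective and h-injective
cases are not distinguished.

Several ingredients are borrowed. Viewing gauge transformations as
cocycles of a twisted complex is standard, see \cite{BoKa},
\cite{ELOII}, \cite{CHL}. The step by step lifting of twisting
elements goes back to Berikashvili (see \cite[4.2.3]{Kad}). The
closest precedent for Lemma \ref{lifting} is Manetti's observation
\cite{Ma} that, for a morphism of DG Lie algebras, the obstruction to
lifting a Maurer-Cartan element together with a gauge lies in the
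cohomology of the cone. Our lemma is a bimodule form of that
computation, and it replaces both Proposition 7.1 and Proposition 8.5
of \cite{ELOI}. From \cite[11.2, 11.7, 11.8]{ELOI} we keep the way the
vanishing of $\Ext^{-1}$ is used, the evaluation at objects of $\cA$,
and the filtration by degree. Other hypotheses which replace the
boundedness of a resolution are known: a bound on $\Ext(E,E)$ in
\cite[Theorem 11.8]{ELOII} and, in the setting of $\infty$-categories,
connectivity for a left complete t-structure in
\cite[Proposition 5.2.14]{Lu}.

\part{Preliminaries}

\section{Artinian DG algebras and DG modules}

\subsection{Artinian DG algebras}
Everything is linear over a field $k$, and $\otimes=\otimes_k$.
Differentials have degree $1$, and $\bar x$ is the degree of $x$.

A DG algebra $\cR$ is {\it artinian} if it is finite dimensional and
has a nilpotent DG ideal $m$ with $\cR/m=k$. It is {\it negative} if
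$\cR^j=0$ for $j>0$. These algebras form categories
$\dgart\supset\dgart_-$. We write $i:\cR\to k$ for the augmentation
and $\cR^*$ for the DG $\cR$-bimodule $\Hom_k(\cR,k)$. From now on
$\cR$ is artinian.

For a complex $M$ and $x\in M\otimes\cR$ we call
$x_0=(1\otimes i)(x)\in M$ the {\it reduction} of $x$. If $\cB$ is a
DG algebra, then elements of $\cB\otimes\cR$ with reduction $1$ are
invertible. Put
$$MC(\cB\otimes m)=\{\alpha\in(\cB\otimes m)^1\mid
d\alpha+\alpha^2=0\}.$$
Given a DG $\cC$-$\cB$-bimodule $M$ and elements
$\alpha\in MC(\cB\otimes m)$, $\beta\in MC(\cC\otimes m)$, the formula
$$d^{\alpha,\beta}x=dx+\beta x-(-1)^{\bar x}x\alpha$$
defines a differential on $M\otimes\cR$ and on $M\otimes m$. It
satisfies $(d^{\alpha,\beta}x)_0=dx_0$.

\subsection{DG modules}
Let $\cA$ be a small DG category. Right DG $\cA$-modules form a DG
category $\cA^{op}\text{-mod}$, with complexes of morphisms
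$\Hom(X,Y)$ and derived category $D(\cA^{op})$. The graded module
underlying $X$ is $X^{\gr}$. For $A\in\cA$ put $h^A=\Hom_{\cA}(-,A)$,
$h_A=\Hom_{\cA}(A,-)$ and $h_A^*=\Hom_k(h_A,k)$.

A module $X$ is {\it h-projective} (resp. {\it h-injective}) if
$\Hom(X,N)$ (resp. $\Hom(N,X)$) is acyclic whenever $N$ is. We use
three formal consequences of this definition. If $X$ is h-projective
or $Y$ is h-injective, then $H^n\Hom(X,Y)$ equals
$\Ext^n(X,Y):=\Hom_{D(\cA^{op})}(X,Y[n])$. A quasi-isomorphism between
two h-projectives, or two h-injectives, is a homotopy equivalence. A
DG functor preserves h-projectives (resp. h-injectives) if it has a
right (resp. left) DG adjoint which preserves acyclic modules.

\begin{theo}[{\cite[Sections 3.1, 3.2]{Ke}}]\label{keller}
For every DG module $S$ over a small DG category there are
quasi-isomorphisms $P\to S\to I$ such that $P$ is h-projective, $I$ is
h-injective, $P^{\gr}$ is a direct summand of a direct sum of shifts
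of modules $h^A$, and $I^{\gr}$ is a direct summand of a product of
shifts of modules $h_A^*$.
\end{theo}

Put $\cA_{\cR}=\cA\otimes\cR$. A morphism $\rho:\cR\to\cQ$ in $\dgart$
gives DG functors
$$\rho^*S=S\otimes_{\cR}\cQ,\qquad \rho^!S=\Hom_{\cR^{op}}(\cQ,S)$$
from $\cA_{\cR}^{op}\text{-mod}$ to $\cA_{\cQ}^{op}\text{-mod}$. They
are left and right adjoint to the restriction of scalars. Thus
$\rho^*$ preserves h-projectives and $\rho^!$ preserves h-injectives.
Their derived functors come with natural morphisms
$\can:\bL\rho^*S\to\rho^*S$ and $\can:\rho^!S\to\bR\rho^!S$, which are
compatible with composition in $\dgart$.

\subsection{Twisted modules}
For $X\in\cA^{op}\text{-mod}$ and $\alpha\in MC(\End(X)\otimes m)$
define DG $\cA_{\cR}^{op}$-modules
$$X_\alpha=(X\otimes\cR,\ d+\alpha),\qquad
X^\alpha=(X\otimes\cR^*,\ d+\alpha),$$
where $m$ acts on $\cR$ and $\cR^*$ from the left. This action
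identifies $\cR$ with $\End_{\cR^{op}}(\cR)$ and with
$\End_{\cR^{op}}(\cR^*)$. Since $\dim\cR<\infty$, we get
\begin{equation}\label{hom}
\Hom(X_\alpha,Y_\beta)=(\Hom(X,Y)\otimes\cR,\ d^{\alpha,\beta})
=\Hom(X^\alpha,Y^\beta),
\end{equation}
compatibly with composition. The canonical isomorphisms
$\cR\otimes_{\cR}\cQ=\cQ$ and $\Hom_{\cR^{op}}(\cQ,\cR^*)=\cQ^*$ give
\begin{equation}\label{base}
\rho^*X_\alpha=X_{\rho(\alpha)},\qquad
\rho^!X^\alpha=X^{\rho(\alpha)},
\end{equation}
and both functors act on \eqref{hom} as $1\otimes\rho$. In particular
$i^*X_\alpha=X=i^!X^\alpha$, and on morphisms $i^*$ and $i^!$ are the
reduction.

\begin{lemma}\label{resolutions}
a) Let $S$ be a DG $\cA_{\cR}^{op}$-module with
$S^{\gr}=X\otimes\cR$ (resp. $X\otimes\cR^*$) for a graded
$\cA^{op}$-module $X$. Give $X$ the differential of $i^*S$ (resp.
$i^!S$). Then $S=X_\alpha$ (resp. $S=X^\alpha$) for some $\alpha$.

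b) Every DG $\cA_{\cR}^{op}$-module $S$ admits quasi-isomorphisms
$P_\gamma\to S\to I^\delta$, where $P_\gamma$ and $P$ are
h-projective, and $I^\delta$ and $I$ are h-injective.
\end{lemma}

\begin{proof}
a) The difference $\alpha$ between $d_S$ and the tensor product
differential is a module endomorphism of degree $1$ with zero
reduction. So $\alpha\in(\End(X)\otimes m)^1$, and $d_S^2=0$ is the
Maurer-Cartan equation.

b) Apply Theorem \ref{keller} to $\cA_{\cR}$. As $\dim\cR<\infty$,
the two resolutions are graded direct summands of modules of the form
$K\otimes\cR$ and $K\otimes\cR^*$ respectively. Such a summand is the
image of an idempotent $e\in\End(K)\otimes\cR$. The element
$w=ee_0+(1-e)(1-e_0)$ has reduction $1$ and satisfies $ew=we_0$. So
the summand is isomorphic to $e_0K\otimes\cR$ (resp.
$e_0K\otimes\cR^*$), and a) applies. Finally, $P=i^*P_\gamma$ is
h-projective and $I=i^!I^\delta$ is h-injective.
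\end{proof}

Below a {\it resolution} of $S$ means one of the two
quasi-isomorphisms in b).

\section{Two lemmas}

Let $U$ be one of $\cR$, $m$, $\cR^*$, and let $K$, $L$ be complexes.
Call a linear map $K\otimes U\to L\otimes U$ {\it small} if it sends
$K\otimes m^jU$ into $L\otimes m^{j+1}U$ for all $j\geq0$. For
example, $d^{\alpha,\beta}-d$ is small.

\begin{lemma}\label{filtration}
a) Let $f:K\to L$ be a quasi-isomorphism. Add small maps to
$f\otimes1$ and to the differentials of $K\otimes U$ and $L\otimes U$.
If the result is a morphism of complexes, then it is a
quasi-isomorphism.

b) A closed degree zero morphism $X_\alpha\to Y_\beta$ or
$X^\alpha\to Y^\beta$ is a quasi-isomorphism if its reduction is.
\end{lemma}

\begin{proof}
The filtration of $U$ by the subcomplexes $m^jU$ is finite. On the
subquotients small maps vanish, and what remains is the
quasi-isomorphism $f\otimes\id_{m^jU/m^{j+1}U}$. This proves a). For
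b) apply a) at each object of $\cA$.
\end{proof}

\begin{lemma}[Lifting lemma]\label{lifting}
Let $\cB$, $\cC$ be DG algebras and $\beta\in MC(\cC\otimes m)$.

a) Let $M$ be a DG $\cC$-$\cB$-bimodule and $f\in M^0$ a cocycle such
that $\cB\to M$, $b\mapsto fb$, is a quasi-isomorphism. Then there are
$\alpha\in MC(\cB\otimes m)$ and $g\in(M\otimes\cR)^0$ with $g_0=f$
and $dg+\beta g-g\alpha=0$.

b) Let $M$ be a DG $\cB$-$\cC$-bimodule and $f\in M^0$ a cocycle such
that $\cB\to M$, $b\mapsto bf$, is a quasi-isomorphism. Then there are
$\alpha\in MC(\cB\otimes m)$ and $g\in(M\otimes\cR)^0$ with $g_0=f$
and $dg+\alpha g-g\beta=0$.
\end{lemma}

\begin{proof}
a) For any $\alpha\in(\cB\otimes m)^1$ and $g\in(M\otimes\cR)^0$ with
$g_0=f$ consider the errors
$$u=d\alpha+\alpha^2,\qquad v=dg+\beta g-g\alpha.$$
The Leibniz rule and the equation $d\beta+\beta^2=0$ give
\begin{equation}\label{bianchi}
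du=u\alpha-\alpha u,\qquad dv+gu=-\beta v-v\alpha.
\end{equation}
Suppose that $u$ and $v$ vanish modulo $m^n$, where $n\geq1$. For
$n=1$ this holds with $(\alpha,g)=(0,f\otimes1)$. Write $\equiv$ for
congruence modulo $m^{n+1}$. By \eqref{bianchi} we have $du\equiv0$
and $dv+fu\equiv0$. Thus $(u,v)$ is a cocycle in the cone of the
quasi-isomorphism
$$\cB\otimes(m^n/m^{n+1})\longrightarrow M\otimes(m^n/m^{n+1}),$$
the differential of the cone being $(a,x)\mapsto(-da,\ dx+fa)$. The
cone is acyclic, so there are $a\in(\cB\otimes m^n)^1$ and
$x\in(M\otimes m^n)^0$ with $u\equiv-da$ and $v\equiv dx+fa$. The
errors of the pair $(\alpha+a,\ g-x)$ are congruent to $u+da\equiv0$
and $v-dx-fa\equiv0$. Since $m$ is nilpotent, after finitely many
such steps both errors are zero.

b) Apply a) to $\cB^{op}$, $\cC^{op}$, $\cR^{op}$ and the
Maurer-Cartan element $-\beta$, and change the sign of the resulting
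$\alpha$.
\end{proof}

\part{Deformation functors}

\section{The homotopy and Maurer-Cartan pseudo-functors}

The definitions in this section and in Section \ref{derived} are those
of \cite{ELOI}. Pseudo-functors go from $\dgart$ to groupoids, and the
subscript ``$-$'' denotes restriction to $\dgart_-$. A morphism of
pseudo-functors is an {\it equivalence} if it is one for each $\cR$.
Fix $E\in\cA^{op}\text{-mod}$.

\begin{defi}
The groupoid $\Def^{\h}_{\cR}(E)$ consists of DG
$\cA_{\cR}^{op}$-modules $S$ equipped with a DG isomorphism
$\sigma:i^*S\to E$ which is induced by some isomorphism of graded
modules $S^{\gr}\to(E\otimes\cR)^{\gr}$. Morphisms
$(S,\sigma)\to(S',\sigma')$ are DG isomorphisms $g$ with
$\sigma'\cdot i^*g=\sigma$, taken modulo homotopies $h$ with $i^*h=0$.

The groupoid $\coDef^{\h}_{\cR}(E)$ consists of DG
$\cA_{\cR}^{op}$-modules $T$ equipped with a DG isomorphism
$\tau:E\to i^!T$ which is induced by some isomorphism
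$(E\otimes\cR^*)^{\gr}\to T^{\gr}$. Morphisms are DG isomorphisms $g$
with $i^!g\cdot\tau=\tau'$, taken modulo homotopies $h$ with $i^!h=0$.

The functors $\rho^*$ and $\rho^!$ turn these groupoids into
pseudo-functors $\Def^{\h}(E)$ and $\coDef^{\h}(E)$.
\end{defi}

\begin{defi}
For a DG algebra $\cB$ the groupoid $\MC_{\cR}(\cB)$ has the set of
objects $MC(\cB\otimes m)$, and
$$\Hom(\alpha,\beta)=
\{g\in1+(\cB\otimes m)^0\mid d^{\alpha,\beta}g=0\}\big/
d^{\alpha,\beta}\big((\cB\otimes m)^{-1}\big).$$
Composition is multiplication in $\cB\otimes\cR$. The maps
$1\otimes\rho$ turn these groupoids into a pseudo-functor $\MC(\cB)$.
\end{defi}

Composition is well defined by the Leibniz rule. The equation
$d^{\alpha,\beta}g=0$ is the usual gauge relation
$\beta=g\alpha g^{-1}+gd(g^{-1})$, written so as to be linear in $g$.

\begin{prop}\label{description}
The assignments $\alpha\mapsto(E_\alpha,\id)$ and
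$\alpha\mapsto(E^\alpha,\id)$ define equivalences
$$\Def^{\h}(E)\longleftarrow\MC(\End(E))\longrightarrow
\coDef^{\h}(E).$$
\end{prop}

\begin{proof}
By \eqref{hom} the three groupoids have the same sets of morphisms
between corresponding objects. Essential surjectivity is Lemma
\ref{resolutions} a), and compatibility with $\rho$ is \eqref{base}.
\end{proof}

\section{The invariance theorem}

\begin{theo}\label{invariance}
A quasi-isomorphism of DG algebras $\phi:\cB\to\cC$ induces an
equivalence $\phi^*:\MC(\cB)\to\MC(\cC)$.
\end{theo}

\begin{proof}
Fix $\cR\in\dgart$.

\medskip

\noindent{\bf Surjective on isomorphism classes.} Given
$\beta\in MC(\cC\otimes m)$, apply Lemma \ref{lifting} a) with $M=\cC$
and $f=1$, where $\cB$ acts through $\phi$. It yields $\alpha$ and a
morphism $g:\phi(\alpha)\to\beta$.

\medskip

\noindent{\bf Full and faithful.} Let
$\alpha,\beta\in MC(\cB\otimes m)$ and
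$K=(\cB\otimes m,d^{\alpha,\beta})$. The element
$\alpha-\beta=-d^{\alpha,\beta}(1)$ is a cocycle of $K$. Writing
$g=1+x$ we find
$$\Hom(\alpha,\beta)=
\{x\in K^0\mid d^{\alpha,\beta}x=\alpha-\beta\}\big/
d^{\alpha,\beta}(K^{-1}).$$
This set is nonempty exactly when $[\alpha-\beta]=0$ in $H^1(K)$, and
then it is a torsor under $H^0(K)$. The same description holds for
$\Hom(\phi(\alpha),\phi(\beta))$ with
$K'=(\cC\otimes m,d^{\phi(\alpha),\phi(\beta)})$. By Lemma
\ref{filtration} a) the map $\phi:K\to K'$ is a quasi-isomorphism. So
it induces a bijection of the two sets.
\end{proof}

Together with Proposition \ref{description} this gives the following.

\begin{cor}
Up to equivalence, $\Def^{\h}(E)\simeq\coDef^{\h}(E)$ is determined by
the quasi-isomorphism class of the DG algebra $\End(E)$.
\end{cor}

\section{The derived pseudo-functors}\label{derived}

\begin{defi}
The groupoid $\Def_{\cR}(E)$ consists of objects
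$S\in D(\cA_{\cR}^{op})$ equipped with an isomorphism
$\sigma:\bL i^*S\to E$ in $D(\cA^{op})$. The groupoid
$\coDef_{\cR}(E)$ consists of objects $T\in D(\cA_{\cR}^{op})$
equipped with an isomorphism $\tau:E\to\bR i^!T$. Morphisms are
isomorphisms in $D(\cA_{\cR}^{op})$ compatible with $\sigma$ (resp.
$\tau$). The functors $\bL\rho^*$ and $\bR\rho^!$ turn these groupoids
into pseudo-functors $\Def(E)$ and $\coDef(E)$.
\end{defi}

An isomorphism $E\simeq F$ in $D(\cA^{op})$ identifies $\Def(E)$ with
$\Def(F)$ and $\coDef(E)$ with $\coDef(F)$.

\begin{defi}
A homotopy deformation $S$ is {\rm adapted} if $\can:\bL i^*S\to i^*S$
is an isomorphism. A homotopy co-deformation $T$ is {\rm adapted} if
$\can:i^!T\to\bR i^!T$ is an isomorphism.
\end{defi}

Thus $F_\alpha$ (resp. $F^\alpha$) is adapted if and only if $q_0$ is
a quasi-isomorphism for one, and then for every, resolution
$q:P_\gamma\to F_\alpha$ (resp. $q:F^\alpha\to I^\delta$).

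\section{Relation between the homotopy and derived pseudo-functors}

We first identify derived deformations with adapted homotopy
deformations over an arbitrary artinian base (compare
\cite[Corollary 11.4]{ELOI}). Then we show that boundedness makes
every homotopy deformation over a negative base adapted.

\begin{prop}\label{adapted}
Let $F\in\cA^{op}\text{-mod}$ be h-projective or h-injective, with
$\Ext^{-1}(F,F)=0$. The adapted objects form full pseudo-subfunctors
of $\Def^{\h}(F)$ and $\coDef^{\h}(F)$. Passage to the derived
category is an equivalence from these to $\Def(F)$ and $\coDef(F)$
respectively.
\end{prop}

\begin{proof}
Put $\cB=\End(F)$. Under either assumption on $F$ we have
$H^n(\cB)=\Ext^n(F,F)$ for all $n$. Hence $H^{-1}(\cB)=0$. Moreover,
let $p:P\to F$ and $j:F\to I$ be quasi-isomorphisms with $P$
h-projective and $I$ h-injective. Then
\begin{equation}\label{qis}
\cB\to\Hom(P,F),\ \ b\mapsto bp,\qquad\quad
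\cB\to\Hom(F,I),\ \ b\mapsto jb
\end{equation}
are quasi-isomorphisms, since on cohomology they are compositions with
isomorphisms of $D(\cA^{op})$. By Proposition \ref{description} it is
enough to consider homotopy (co-)deformations of the form $F_\alpha$
and $F^\alpha$.

\medskip

\noindent{\bf Change of base.} Let $F_\alpha$ be adapted, with a
resolution $q:P_\gamma\to F_\alpha$, and let $\rho:\cR\to\cQ$. The
morphism $\rho^*q$ has the same reduction as $q$, so it is again a
resolution by Lemma \ref{filtration} b). Thus $\rho^*F_\alpha$ is
adapted and $\can:\bL\rho^*F_\alpha\to\rho^*F_\alpha$ is an
isomorphism. The same argument applies to $\rho^!q$ for a resolution
$q:F^\alpha\to I^\delta$ of an adapted $F^\alpha$. So the adapted
objects form pseudo-subfunctors, and $F_\alpha\mapsto(F_\alpha,\can)$,
$F^\alpha\mapsto(F^\alpha,\can)$ are morphisms from them to $\Def(F)$,
$\coDef(F)$.

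\medskip

\noindent{\bf Surjective on isomorphism classes.} By Lemma
\ref{resolutions} b) any object of $\Def_{\cR}(F)$ is isomorphic to a
pair $(P_\gamma,p)$, where $P_\gamma$ and $P$ are h-projective and
$p:P\to F$ is a quasi-isomorphism. By \eqref{qis} we may apply Lemma
\ref{lifting} b) with $\cC=\End(P)$, $\beta=\gamma$, $M=\Hom(P,F)$ and
$f=p$. We obtain $\alpha$ and a closed morphism
$g:P_\gamma\to F_\alpha$ with $g_0=p$. By Lemma \ref{filtration} b) it
is a resolution. Therefore $F_\alpha$ is adapted and $g$ is an
isomorphism $(P_\gamma,p)\to(F_\alpha,\can)$.

Likewise any object of $\coDef_{\cR}(F)$ is isomorphic to a pair
$(I^\delta,j)$ with $I^\delta$ and $I$ h-injective. Lemma
\ref{lifting} a) with $M=\Hom(F,I)$ and $f=j$ gives a resolution
$g:F^\alpha\to I^\delta$ with $g_0=j$. So $F^\alpha$ is adapted and
$(F^\alpha,\can)\simeq(I^\delta,j)$.

\medskip

\noindent{\bf Full and faithful.} Let $F_\alpha$, $F_\beta$ be adapted
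and let $q:P_\gamma\to F_\alpha$ be a resolution. By \eqref{qis} for
$p=q_0$ and Lemma \ref{filtration} a), composition with $q$ is a
quasi-isomorphism $\Hom(F_\alpha,F_\beta)\to\Hom(P_\gamma,F_\beta)$.
For adapted $F^\alpha$, $F^\beta$, a resolution $F^\beta\to I^\delta$
gives in the same way a quasi-isomorphism
$\Hom(F^\alpha,F^\beta)\to\Hom(F^\alpha,I^\delta)$. So in both cases
the morphisms in $D(\cA_{\cR}^{op})$ between the two modules are
$$H^0(\cB\otimes\cR,\ d^{\alpha,\beta}).$$
By naturality of $\can$, the class of a cocycle $g$ is compatible with
the identifications $\can$ if and only if $[g_0]=1$ in $H^0(\cB)$.

If $g_0=1+dh$, then $g-d^{\alpha,\beta}(h\otimes1)$ represents the
same class and has reduction $1$. This proves fullness. Suppose that
two cocycles with reduction $1$ differ by $d^{\alpha,\beta}s$. Then
$ds_0=0$, so $s_0=dt$ because $H^{-1}(\cB)=0$. The homotopy
$s-d^{\alpha,\beta}(t\otimes1)$ has the same differential as $s$ and
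has zero reduction. This proves faithfulness.
\end{proof}

In the next lemma $\cA=k$, so twisted modules are just DG
$\cR^{op}$-modules.

\begin{lemma}\label{bounded}
Let $\cR\in\dgart_-$, let $V$ be a complex of vector spaces, and let
$\alpha\in MC(\End(V)\otimes m)$.

a) If $H^n(V)=0$ for $n\gg0$, then $V_\alpha$ is h-projective.

b) If $H^n(V)=0$ for $n\ll0$, then $V^\alpha$ is h-injective.
\end{lemma}

\begin{proof}
For an integer $n$ let $W\subset V$ be the sum of $V^{>n}$ and a
complement to the cocycles in $V^n$. This is a subcomplex with
$H(W)=H^{>n}(V)$ and $H(V/W)=H^{\leq n}(V)$. As $\cR$ is negative,
$\alpha$ lies in $\End^{\geq1}(V)\otimes m$. So $\alpha$ preserves $W$
and all $V^{\geq j}$, and it acts by zero on any subquotient of these
which is concentrated in one degree. Let $N$ be an acyclic DG
$\cR^{op}$-module. Recall that the inverse limit of a tower of
surjections of acyclic complexes is acyclic
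\cite[Theorem 3.5.8]{We}.

a) Choose $n$ so that $W$ is acyclic. Then $\End(W)$ is acyclic, hence
so is $\End(W_\alpha)$ by Lemma \ref{filtration} a). That is,
$W_\alpha$ is contractible. The chain
$$0\subset W\subset V^{\geq n}\subset V^{\geq n-1}\subset\cdots$$
induces an exhaustive filtration of $V_\alpha$ which splits as a
filtration of graded modules. Its first subquotient is $W_\alpha$.
The others are untwisted modules $L\otimes\cR$ with $L$ in one degree,
and $\Hom(L\otimes\cR,N)=\Hom_k(L,N)$ is acyclic. So
$\Hom(V_\alpha,N)$ is the limit of a tower as above.

b) Choose $n$ so that $V/W$ is acyclic. As before, $(V/W)^\alpha$ is
contractible. The chain
$$V\supset W\supset V^{\geq n+1}\supset V^{\geq n+2}\supset\cdots$$
induces a graded split filtration of $V^\alpha$. It is finite in each
degree, so $V^\alpha$ is the inverse limit of the quotients. The first
subquotient is $(V/W)^\alpha$. The others are untwisted modules
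$L\otimes\cR^*=\Hom_k(\cR,L)$, and
$\Hom(N,L\otimes\cR^*)=\Hom_k(N,L)$ is acyclic. So $\Hom(N,V^\alpha)$
is the limit of a tower as above.
\end{proof}

\begin{theo}\label{comparison}
Let $E\in\cA^{op}\text{-mod}$ satisfy $\Ext^{-1}(E,E)=0$, and let $F$
be any h-projective or h-injective module quasi-isomorphic to $E$.

a) If for each $A\in\cA$ the cohomology of $E(A)$ is bounded above,
then $\Def_-(E)\simeq\Def_-^{\h}(F)$.

b) If for each $A\in\cA$ the cohomology of $E(A)$ is bounded below,
then $\coDef_-(E)\simeq\coDef_-^{\h}(F)$.
\end{theo}

\begin{proof}
Let $\cR\in\dgart_-$. By Proposition \ref{adapted} we have to show
that every $F_\alpha$ (resp. $F^\alpha$) is adapted. The evaluation
$S\mapsto S(A)$ from $\cA_{\cR}^{op}\text{-mod}$ to
$\cR^{op}\text{-mod}$ has the right adjoint $N\mapsto\Hom_k(h_A,N)$
and the left adjoint $N\mapsto h^A\otimes N$. Both adjoints preserve
acyclic modules, so evaluation preserves h-projectives and
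h-injectives.

a) Let $q:P_\gamma\to F_\alpha$ be a resolution. The module
$F_\alpha(A)$ is h-projective by Lemma \ref{bounded} a) for $V=F(A)$.
So $q(A)$ is a quasi-isomorphism of h-projective $\cR^{op}$-modules,
hence a homotopy equivalence. Then $q_0(A)=i^*(q(A))$ is a homotopy
equivalence for every $A$, and $F_\alpha$ is adapted.

b) Let $q:F^\alpha\to I^\delta$ be a resolution. By Lemma
\ref{bounded} b), $q(A)$ is a quasi-isomorphism of h-injective
$\cR^{op}$-modules. So $q(A)$ and $q_0(A)=i^!(q(A))$ are homotopy
equivalences for every $A$, and $F^\alpha$ is adapted.
\end{proof}

\begin{remark}
If $F$ itself is bounded above (resp. below), then the hypothesis of
a) (resp. b)) holds. So Theorem \ref{comparison} contains
\cite[Theorem 11.6]{ELOI}. Some boundedness is necessary, as
\cite[Example 11.1]{ELOI} shows.
\end{remark}

\begin{cor}
Suppose that $\Ext^{-1}(E,E)=0$ and that each $E(A)$ has bounded
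cohomology. Then, with $F$ as above,
$$\Def_-(E)\simeq\MC_-(\End(F))\simeq\coDef_-(E).$$
On the underlying modules the composite equivalence and its inverse
are given by $-\stackrel{\bL}{\otimes}_{\cR}\cR^*$ and
$\bR\Hom_{\cR^{op}}(\cR^*,-)$.
\end{cor}

\begin{proof}
Theorem \ref{comparison} and Proposition \ref{description} give the
equivalences, under which $F_\alpha$ corresponds to $F^\alpha$. The
functors $-\otimes_{\cR}\cR^*$ and $\Hom_{\cR^{op}}(\cR^*,-)$ exchange
$X_\alpha$ and $X^\alpha$ and act as the identity on \eqref{hom}. As
$F_\alpha$ and $F^\alpha$ are adapted, Lemma \ref{filtration} b) shows
that these functors take resolutions $P_\gamma\to F_\alpha$ and
$F^\alpha\to I^\delta$ to quasi-isomorphisms $P^\gamma\to F^\alpha$
and $F_\alpha\to I_\delta$. So their derived functors also exchange
$F_\alpha$ and $F^\alpha$.
\end{proof}

\end{document}
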